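\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\def\P{\mathbf P}\def\C{\mathbf C}\def\Q{\mathbf Q}
\def\eps{\varepsilon}\def\can{\mathrm{can}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{Logarithmic equidistribution of iterated preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polarized endomorphism of a smooth projective variety over a number field. Let $D$ be a prime divisor, and let $Y$ be a subvariety whose iterated preimages $Y_n$ form a generic sequence. The theorem of Chambert-Loir and Thuillier on test functions with logarithmic singularities along $D$ requires $D$ to have canonical height zero. We remove this hypothesis for the sequence $(Y_n)$ in two cases.

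1) The dimension of $Y$ is positive, and $D$ and $Y$ are not both vertical for an invariant fibration. The convergence then survives summation over all places, and gives the asymptotic height of $D\cap Y_n$.

2) The subvariety $Y$ is a hypersurface. There is then no exception. In dimension one, this is a theorem of Szpiro and Tucker.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field and let $X$ be a smooth, projective, geometrically integral $F$-variety of dimension $d$. We fix an endomorphism $f$ of $X$ and an ample line bundle $L$ such that $f^*L\simeq L^{q}$, with $q\ge2$, and we give $L$ its canonical adelic metric \cite{Zh}. An effective cycle $Z$ of dimension $p$ has a degree and a canonical height,
\[ \deg Z=(c_1(L)^p|Z),\qquad h(Z)=(\widehat c_1(\bar L)^{p+1}|Z)\ge0 .\]
At each place $v$, it carries the probability measure $\mu_{Z,v}=c_1(\bar L)_v^p\,\delta_Z/\deg Z$ on the analytic space $X_v$ over $\C_v$. We put $\mu_v=\mu_{X,v}$. Sums over places are always weighted by $n_v=[F_v:\Q_v]/[F:\Q]$.

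If $(Z_n)$ is a generic sequence of $p$-dimensional subvarieties with $h(Z_n)/\deg Z_n\to0$, then $\mu_{Z_n,v}$ tends to $\mu_v$ \cite{Au2,Yu}. Chambert-Loir and Thuillier \cite[Theorems 1.2 and 1.3]{CLT} proved that one may also integrate functions with \emph{at most logarithmic singularities} along a divisor $D$, provided that $h(D)=0$. These are the functions which are continuous off $D$ and are $O(1+|g|)$, where $g$ is a Green function for $D$.

The hypothesis $h(D)=0$ is severe, and an example of Autissier \cite{Au1} shows that it cannot be dropped for arbitrary small sequences. On $\P^1$, however, Szpiro and Tucker \cite{ST} showed that it can be dropped for the iterated preimages of a point. The introduction of \cite{CLT} asks for an extension of their result to higher dimension. We give one for the preimages of subvarieties of positive dimension.

Let $D\subset X$ be a hypersurface and let $Y\subsetneq X$ be a subvariety of dimension $p$, both geometrically integral. Consider the cycles
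\[ Y_n=(f^n)^*Y .\]
\emph{Throughout, $n$ runs over the integers such that $Y\not\subset f^n(D)$.} These are the $n$ for which Green functions for $D$ are $\mu_{Y_n,v}$-integrable. We say that $(Y_n)$ is \emph{generic} if, for every closed subset $Z\subsetneq X$, the proportion of $\deg Y_i$ carried by components contained in $Z$ tends to $0$ as $i\to\infty$. This holds whenever $Y$ is not contained in the postcritical set (Lemma~\ref{count}).

An \emph{invariant fibration} of $f$ is a pair of surjective morphisms of projective $\bar F$-varieties
\[ X\xleftarrow{\ \varpi\ }X'\xrightarrow{\ \psi\ }T,\qquad 0<\dim T<d, \]
with $\varpi$ generically finite, such that some iterate of $f$ lifts to a rational self-map of $X'$ which descends to a rational self-map of $T$. The pair $(D,Y)$ is \emph{fibred} if $D$ is not preperiodic and, for some invariant fibration:
\begin{itemize}
\item for all $i$ in an infinite arithmetic progression, $f^i(D)$ is the image of a divisor of $X'$ which does not dominate $T$;
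\item the components of the $Y_i$ which are images of subvarieties contracted to a point by $\psi$ are Zariski dense in $X$.
\end{itemize}

\begin{theo}\label{main}
Assume that $\dim Y\ge1$, that $(Y_n)$ is generic and that $(D,Y)$ is not fibred.

\textup{a)} For every place $v$ and every function $\phi$ on $X_v$ with at most logarithmic singularities along $D$,
\begin{equation}\label{logequi}
\int_{X_v}\phi\,d\mu_{Y_n,v}\longrightarrow\int_{X_v}\phi\,d\mu_v .
\end{equation}

\textup{b)} If $(g_v)$ is an adelic Green function for $D$, then
\[ \sum_v\Big|\int g_v\,d\mu_{Y_n,v}-\int g_v\,d\mu_v\Big|\longrightarrow0
\quad\text{and}\quad
\frac{h(D\cdot Y_n)}{\deg Y_n}\longrightarrow\frac{h(D)}{\deg X}. \]
\end{theo}

For hypersurfaces, assertion a) needs no hypothesis on $D$.

\begin{theo}\label{hyp}
Assume that $(Y_n)$ is generic. Assume also that $Y$ is a hypersurface, or that the degrees of the hypersurfaces $f^i(D)$ are bounded. Then \eqref{logequi} holds at every place, for every function with at most logarithmic singularities along $D$.
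\end{theo}

Both theorems extend to reducible divisors, by addition of Green functions. Some examples and comments follow.

\medskip
1) If $f$ has no invariant fibration, Theorem~\ref{main} applies to every divisor. When $X=\P^d$, $L=\mathscr O(1)$ and $Y$ is a curve, assertion b) says that the average canonical height of the points of $D\cap f^{-n}(Y)$ tends to $h(D)/\deg D$.

\medskip
2) The pair $(D,Y)$ is not fibred as soon as $\deg(f^i|_D)=o(q^{ip})$, for instance when the maps $D\to f^i(D)$ are birational. Indeed, in the fibred case the fibres of $\psi$ have dimension at least $p$. So infinitely many $f^i(D)$ are swept out by $p$-dimensional subvarieties of bounded degree. A general one among these is the image of a subvariety of $D$, and therefore has degree at least $q^{ip}/\deg(f^i|_D)$.

\medskip
3) Let $f$ be multiplication by $2$ on an abelian variety. Every sequence $(Y_n)$ is generic, and $\deg(f^i|_D)$ is at most the order of the stabilizer of $D$. Hence Theorem~\ref{main} applies to every ample $D$ and every $Y$ of positive dimension. On a simple abelian variety of dimension at least $2$ this covers all divisors, whereas none has height zero.

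\medskip
4) Fibred pairs have to be excluded from assertion b). Take a product map on $X_1\times X_2$, with $D=D_1\times X_2$, $h(D)>0$ and $Y=\{y\}\times X_2$. Then $D\cdot Y_n=0$. In this example, assertion a) is the corresponding statement for the preimages of the point $y$ in $X_1$.

One would like to prove a) for preimages of points in every dimension. \emph{We do not achieve this.} When the degrees of the $f^i(D)$ are unbounded, we leave open the case of points, and that of fibred pairs with $p\le d-2$.

\medskip
5) For $X=\P^1$, Theorem~\ref{hyp} is the result of \cite{ST} on preimages. That paper also treats periodic points, which we do not. Balla\"y and Sombra \cite{BS} extended the theorem of \cite{CLT} to a wider class of heights; they keep a numerical condition on $D$, and their dynamical application concerns preperiodic divisors. Results without a height condition are known for algebraic groups: see Lawton \cite{La} for subtori, and \cite{Di,DH} for torsion points of tori; torsion points of abelian varieties are studied in \cite{JLS}. For hypersurfaces, our problem is an averaged form of the dynamical Lang--Siegel problem, which Matsuzawa \cite{Ma} treats for targets of positive dimension under Vojta's conjecture. Our results are unconditional.

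\bigskip
If \eqref{logequi} fails, the hypersurface $f^n(D)$ comes abnormally close to all of $Y$. As $Y$ has positive dimension, $f^n(D)$ is then almost tangent to $Y$. We pull this information back by a fixed iterate $f^k$, as in \cite{Si2,ST}. We then construct a first-order differential polynomial, of degree $o(q^k)$, which vanishes on the hyperplanes tangent to $Y_k$ along a fibre of $f^k$. Either it contradicts the product formula, or a zero estimate produces an invariant fibration. The idea of improving Liouville's inequality by a differential equation of low degree comes from Kolchin and Osgood \cite{Os}, over function fields. The use of Chow forms to measure distances is that of Nesterenko and Philippon \cite{Ph}.

Section~\ref{s2} collects reminders, and Section~\ref{s3} translates the problem into Chow forms. The differential polynomial is constructed in Section~\ref{s4}, and the degenerate case is analysed in Section~\ref{s5}. Theorems~\ref{main} and~\ref{hyp} are proved in Sections~\ref{s6} and~\ref{s7}.

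\section{Reminders on norms, resultants and preimages}\label{s2}

We may enlarge $F$ and replace $L$ by a power. So we assume that $L$ embeds $X$ as a projectively normal subvariety of $\P^N$, and that $\pi=(x_0:\dots:x_d)$ is a finite morphism $X\to\P^d$. The map $f$ is finite and flat of degree $q^d$, and is given by a vector $\Phi$ of forms of degree $q$. For a cycle $Z$ of dimension $p$, one has $\deg f_*Z=q^p\deg Z$ and $h(f_*Z)=q^{p+1}h(Z)$.

An \emph{adelic constant} is a family $(c_v)$ of non-negative reals, almost all zero. The symbol $c_v$ denotes an adelic constant which may change from line to line. \emph{It never depends on $n$.}

\subsection*{Norms}
Let $P$ be a multihomogeneous form, of total degree $\deg P$, on a subvariety $Z$ of a product of projective spaces. The place $v$ being understood, $\|P(z)\|$ is the value of $|P|_v$ on coordinates of $z$ of maximum norm $1$, and $\|P\|_Z$ is its supremum over $Z(\C_v)$. On $X$ we also have the canonical norm $\|P(x)\|_\can$. The logarithms of the two norms differ by at most $c_v\deg P$. For normalized coordinates, we put $\dist(x,y)=\max|x_iy_j-x_jy_i|_v$.

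\begin{lemm}\label{izumi}
Let $Z$ be geometrically integral over $F$. Let $\nu_v$ be the probability measures attached to an ample line bundle on $Z$ with a semipositive adelic metric. For all forms $P$ over $F$ which are non-zero on $Z$,
\[ 0\le\log\|P\|_Z-\int\log\|P\|\,d\nu_v\le c_v\deg P. \]
\end{lemm}

\begin{proof}
For almost all $v$, the reduction of $Z$ is geometrically integral, and $\nu_v$ is the Dirac mass at a point where every form attains its supremum. The difference is then zero, so it remains to treat one place at a time. By the integration by parts of \cite[\S4]{CLT}, changing the metric changes the integral by $O(\deg P)$. We may thus assume that the metric is smooth if $v$ is archimedean, and comes from a model otherwise.

In the first case, the assertion follows from the compactness of normalized $\omega$-plurisubharmonic functions on a desingularization of $Z$.

In the second case, after extending $F_v$, dominate the model by a strictly semistable alteration with geometrically integral generic fibre \cite{dJ}. Let $E_i$ be the components of its special fibre, $a_i$ the order of $P$ along $E_i$, and $\mathscr A$ an ample line bundle. Put $m_{ij}=(E_i\cdot E_j\cdot\mathscr A^{\dim Z-1})$. The horizontal part of $\dv P$ is effective, so $\sum_im_{ij}(a_i-a_j)\le O(\deg P)$ for each $j$. These numbers add up to zero, hence they are all $O(\deg P)$. The special fibre being connected, it follows that $a_i-a_j=O(\deg P)$. Both the supremum and the integral lie between the extreme values of $\log\|P\|$ at the points attached to the $E_i$.
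\end{proof}

Since the integral is additive, we obtain an inequality of Gelfond's type:
\begin{equation}\label{gelfond}
\sum_i\log\|P_i\|_Z\le\log\Big\|\prod_iP_i\Big\|_Z+c_v\sum_i\deg P_i .
\end{equation}
On a projective space it is classical, and holds with coefficients in $\C_v$. Points of bounded height are Zariski dense in $Z$. The product formula at such a point gives, for $P\ne0$,
\begin{equation}\label{liouville}
\sum_v\log\|P\|_Z\ge-O(\deg P).
\end{equation}

\subsection*{Resultants}
For $Z\subset X$ integral of dimension $m$, let $\Res_Z(P_0,\dots,P_m)$ be the resultant on $Z$, normalized so as to be multiplicative in each argument. It has degree $\deg Z\prod_{j\ne i}\deg P_j$ in $P_i$. Suppose that $P_1,\dots,P_m$ cut out a zero-cycle $\sum z$ on $Z$. Poisson's formula says that
\begin{equation}\label{poisson}
\frac1{\deg P_0}\Big(\log|\Res_Z(P_0,\dots,P_m)|_v-\sum_z\log\|P_0(z)\|\Big)
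\end{equation}
does not depend on $P_0$. The same holds with canonical norms.

The resultant of linear forms is the Chow form $\Ch_Z$, which we extend multiplicatively to effective cycles. The form $\Res_Z(u_0\circ\Phi^n,\dots,u_m\circ\Phi^n)$ is a Chow form of $f^n_*Z$. For every effective cycle $Z$ one has \cite[\S4.3]{BGS}
\begin{equation}\label{chowheight}
\sum_v\log\|\Ch_Z\|=h(Z)+O(\deg Z).
\end{equation}

\subsection*{Preimages}
Let $R$ be the ramification divisor of $f$, and put $\Pi_j=f(R)\cup\dots\cup f^j(R)$.

\begin{lemm}\label{count}
Let $y$ be a geometric point of $X$.

\textup{a)} A hypersurface $H$ contains at most $q^{k(d-1)}\deg H$ distinct points of $f^{-k}(y)$.

\textup{b)} If $y\notin\Pi_j$, the part of the scheme $f^{-k}(y)$ where $f^k$ is not \'etale has length at most $C_0q^{kd-j}$. Here $C_0\ge1$ depends only on $(X,f,L)$.
\end{lemm}

\begin{proof}
For a), choose $d-1$ hyperplanes through $y$ which cut $f^k(H)$ in a finite set, pull them back, and apply B\'ezout's theorem.

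For b), let $x$ be a point of this part, and let $i$ be the least positive integer with $f^{k-i}(x)\in R$. Then $i>j$. By a), there are at most $q^{i(d-1)}\deg R$ possibilities for $f^{k-i}(x)$, and each has multiplicity at most $q^d$ in $f^{-i}(y)$. So the length is at most $\sum_{i>j}q^{i(d-1)}q^dq^{(k-i)d}\deg R$.
\end{proof}

\section{Defects and Chow forms}\label{s3}

In this section $p\ge0$. We put
\[ D_n=f^n(D),\qquad A_n=f^n_*D,\qquad \rho_n=q^{n(d-1/2)} .\]
Thus $\deg A_n=q^{n(d-1)}\deg D$ and $h(A_n)=q^{nd}h(D)$. Let $\mathscr C_n(u)=\Res_D(u_0\circ\Phi^n,\dots,u_{d-1}\circ\Phi^n)$ be the Chow form of $A_n$.

We use two results of Yuan and Zhang \cite{YZ}. First, $f^*$ is semisimple on $\Pic(X)\otimes\C$, with eigenvalues of modulus $q^{1/2}$ or $q$. Second, the classes of $\Pic(X)\otimes\Q$ lift to adelically metrized classes in a unique linear and $f^*$-equivariant way. Hence every divisor $E$ has canonical Green functions $g_{E,v}$, defined up to a constant at each place, which are additive in $E$ and compatible with $f^*$. They are also compatible with $f_*$, since $f^*$ is invertible on $\Pic(X)\otimes\Q$. For a form $P$, one has $g_{\dv P,v}=-\log\|P\|_\can$.

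If the cycle $Z$ meets $E$ properly, define the \emph{defects}
\[ \eps_v(Z,E)=\int g_{E,v}\,d\mu_{Z,v}-\int g_{E,v}\,d\mu_v,\qquad \eps_{n,v}=\eps_v(Y_n,D). \]
For fixed $Z$ and $E$ they vanish for almost all $v$. By the projection formula, $q^{nd}\eps_{n,v}=\eps_v(Y,A_n)$.

The group $\Pic(X)$ is finitely generated. Choose effective divisors $B_1,\dots,B_l$, not containing $Y$, whose classes generate $\Pic(X)/\mathbf ZL$ as a monoid. As $f_*f^*=q^d$, the class of $A_n$ has size $O(\rho_n)$. So there are forms $P_n$ over $F$ such that
\[ \dv P_n=A_n+\sum_ib_{n,i}B_i,\qquad 0\le b_{n,i}=O(\rho_n),\qquad \deg P_n=O(\rho_n). \]

\begin{prop}
One has
\begin{gather}
\Big|\,q^{nd}\eps_{n,v}-\log\frac{\|P_n\|_X}{\|P_n\|_Y}\Big|\le c_v\rho_n,\quad\text{hence}\quad\eps_{n,v}\ge-c_vq^{-n/2},\label{local}\\
\sum_v\eps_{n,v}=\frac{h(D)}{\deg X}-\frac{h(D\cdot Y_n)}{\deg Y_n}+O(q^{-n/2}).\label{global}
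\end{gather}
\end{prop}

\begin{proof}
By additivity, $q^{nd}\eps_{n,v}$ differs by at most $c_v\rho_n$ from
\[ \eps_v(Y,\dv P_n)=\int\log\|P_n\|_\can\,d\mu_v-\int\log\|P_n\|_\can\,d\mu_{Y,v}. \]
Lemma~\ref{izumi}, applied to $X$ and to $Y$, gives \eqref{local}. By the Mahler formula \cite[Theorem 1.4]{CLT}, the sum of the last display over all places is
\[ \frac{h(A_n)}{\deg X}-\frac{h(Y\cdot A_n)}{\deg Y}+O(\rho_n). \]
Now $h(Y\cdot A_n)=q^{np}h(D\cdot Y_n)$ and $\deg Y_n=q^{n(d-p)}\deg Y$, whence \eqref{global}.
\end{proof}

\begin{lemm}\label{distance}
If $u_0,\dots,u_{d-1}$ are linear forms over $\C_v$, of norm at most $1$, with a common zero on $Y$, then
\[ \log|\mathscr C_n(u)|_v\le\log\|\mathscr C_n\|-q^{nd}\eps_{n,v}+c_v\rho_n .\]
\end{lemm}

\begin{proof}
Put $\mathscr C^+(u)=\Res_X(P_n,u)$. When $u$ cuts out a zero-cycle $\sum x$ on $X$, formula \eqref{poisson} gives
\[ \log|\mathscr C^+(u)|_v=\sum_x\log\|P_n(x)\|+\chi(u)\deg P_n, \]
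where $\chi(u)$ is the value of \eqref{poisson} at any linear form. Choosing this linear form by \eqref{gelfond}, we see that $\chi(u)\le c_v$ if the $u_i$ have norm at most $1$. Let $I$ be the variety of those $u$ which have a common zero on $Y$. It is geometrically integral, and by \eqref{local},
\[ \log\|\mathscr C^+\|_I\le\deg X\,\log\|P_n\|_X-q^{nd}\eps_{n,v}+c_v\rho_n .\]

Up to a permutation of $x_0,\dots,x_d$, a fibre of $\pi$ is cut out by forms $x_i-\lambda_ix_0$ with $|\lambda_i|_v\le1$. For these $\chi\ge-c_v$, because $\Res_X(x_0,\dots,x_d)$ is a non-zero constant. Apply Lemma~\ref{izumi} to the pull-back of the Weil metric by $\pi$. It shows that $\sum_x\log\|P_n(x)\|\ge\deg X\log\|P_n\|_X-c_v\rho_n$ on some fibre. Hence $\log\|\mathscr C^+\|\ge\deg X\log\|P_n\|_X-c_v\rho_n$.

This proves the lemma with $\mathscr C^+$ in place of $\mathscr C_n$. Up to a scalar, $\mathscr C^+=\mathscr C_n\prod\Ch_{B_i}^{b_{n,i}}$, and no $\Ch_{B_i}$ vanishes on $I$. We conclude by \eqref{gelfond} on $I$.
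\end{proof}

\begin{lemm}\label{fatou}
If $(Y_n)$ is generic, then $\mu_{Y_n,v}\to\mu_v$ weakly. If moreover $\eps_{n,v}\to0$, then \eqref{logequi} holds at $v$.
\end{lemm}

\begin{proof}
Fix a continuous function $\phi$ and $\delta>0$. By the equidistribution theorem for subvarieties \cite{Au2,Yu}, there are $\eta>0$ and a closed subset $Z_0\subsetneq X$ with the following property: $|\mu_{Z,v}(\phi)-\mu_v(\phi)|<\delta$ for every integral $Z\not\subset Z_0$ of dimension $p$ with $h(Z)<\eta\deg Z$. Otherwise we could build a generic sequence contradicting that theorem. Every component $Z$ of $Y_n$ satisfies $h(Z)/\deg Z=q^{-n}h(Y)/\deg Y$, so the first assertion follows. The second is \cite[Lemma 6.3]{CLT}, applied with a multiple of $g_{D,v}+\text{const}$ as dominating function.
\end{proof}

\section{An auxiliary differential polynomial}\label{s4}

In this section and the next, we assume that $p\ge1$, that $D$ is not preperiodic, and that $Y\not\subset\Pi_j$ for a given integer $j$. We fix a non-principal ultrafilter $\mathscr U$ on the set of indices $n$. ``Almost all $n$'' refers to $\mathscr U$. We put $\Omega=\overline{F(Y)}$ and let $y\in Y(\Omega)$ be the generic point.

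\subsection*{Tangent hyperplanes}
Let $s$ be the canonical section of $\mathscr O(D)$. For $a$ large, choose generically independent sections $\omega_1,\dots,\omega_d$ of $\Omega_X^{d-1}\otimes L^a$, and a section $w$ of $L^a\otimes K_X^{-1}(-D)$ which does not vanish identically on $D$. Let $\Delta$ be a non-zero form divisible by the determinant of the $\omega_i$. Where $\Delta(x)\ne0$, we identify a hyperplane $H\subset T_xX$ with the point $(\omega_1|_H:\dots:\omega_d|_H)$ of $\P^{d-1}$. The differential of $f$ then induces a rational self-map $\tilde f$ of $X\times\P^{d-1}$, which is a linear isomorphism on general fibres.

On $D$, consider the vector
\[ \xi_m=\big(w\,ds\wedge(f^m)^*\omega_i\big)_{1\le i\le d}. \]
Its entries are sections of $L^{a(q^m+1)}$, and they come from forms if $a$ is large. As the norm of $df$ is at most $\exp(c_v)$, we have
\begin{equation}\label{xibound}
\log\|\xi_m(z)\|_\can\le c_v(m+1).
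\end{equation}
For large $m$, the map $(f^m,\xi_m)$ sends a general point of $D$ to the corresponding tangent hyperplane of $D_m$. Let $\tilde D_m\subset X\times\P^{d-1}$ be the closure of its image.

Let $W_k$ be the smallest closed subset containing $\tilde D_{n-k}$ for almost all $n$. It is defined over $F$, is geometrically irreducible and dominates $X$. Moreover $\tilde f$ maps $W_{k+1}$ dominantly to $W_k$.

Let $b\ge0$ be the least integer with the following property: for some constant $C$ and all large $k$, the set $W_k$ lies in an irreducible variety $W'_k$ of dimension at most $d+b$ and of Segre degree at most $C$. By minimality and a diagonal argument, there is an infinite set $\mathscr K$ of integers along which the least degree of a variety of dimension $<d+b$ containing $W_k$ tends to infinity. B\'ezout's theorem then gives:
\begin{itemize}
\item[(M)] For each $C'$ and all large $k\in\mathscr K$, every closed subset of degree at most $C'$ which contains $W_k$ contains $W'_k$.
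\end{itemize}
For large $k\in\mathscr K$, the variety $W'_k$ has dimension $d+b$, and (M) shows that it is defined over $F$.

\subsection*{Webs}
By a \emph{web} of rank $r$ we mean a finite set of $r$-dimensional subspaces of $T_xX$, depending algebraically on a general point $x$. No integrability is required. To each component of the fibre $W'_{k,x}$, attach the intersection of the hyperplanes which it parametrizes. This defines a web $V_k$, of rank between $0$ and $d-1$. Its subspaces are conjugate to each other, since $W'_k$ is irreducible.

The $W'_k$ vary in a bounded family. So there are hypersurfaces $H_k\supset\{\Delta=0\}$, of bounded degree, outside which the fibres of $W'_k$ are equidimensional and the subspaces attached to their components form the \'etale family $V_k$.

A point $x\in f^{-k}(y)$ is \emph{regular} if $x\notin H_k$ and $f^k$ is \'etale at $x$. A regular point is \emph{tangent} if $T_xY_k=(df^k)^{-1}T_yY$ lies in one of the subspaces of $V_k$.

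\subsection*{The construction}
Let $k\in\mathscr K$ be large. Choose $\tau\in T_yY$, non-zero and rational over $F(Y)$, such that $\tau_x=(df^k)^{-1}\tau$ lies in no subspace of $V_k$ when $x$ is regular and not tangent. This only excludes finitely many proper subspaces.

Choose a form $\beta$, non-zero on $Y$, and functions $G_1,\dots,G_{d-p}$ on $\{\beta\ne0\}$ which generate the ideal of $Y$ there and have independent differentials along $Y$. Shrinking this open set, we find on it a regular $(p-1)$-form $\eta$ such that
\[ \omega_Y=\beta^{e}\,dG_1\wedge\dots\wedge dG_{d-p}\wedge\eta \]
has kernel $\Omega\tau$ at $y$. For $e$ large, $\omega_Y$ is a global twisted $(d-1)$-form on $X$. Write $\Delta\,(f^k)^*\omega_Y=\sum\ell_i\omega_i$, and put $\ell(x,\xi)=\sum\ell_i(x)\xi_i$. At a regular point $x$, the equation $\ell(x,\xi)=0$ means that the hyperplane $\xi$ contains $\tau_x$. On $D$ we have the identity
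\begin{equation}\label{ell}
\ell\big(f^{n-k}z,\xi_{n-k}(z)\big)=\Delta(f^{n-k}z)\;w\,ds\wedge(f^n)^*\omega_Y .
\end{equation}

Let $\Sigma\subset Y\times X\times\P^{d-1}$ be the closed subscheme defined by the condition that $f^k$ maps the second coordinate to the first, by $\ell$, and by all forms of bidegree $(C,C)$ which vanish on $W'_k$. These forms cut out $W'_k$ as a set.

\begin{prop}\label{aux}
Suppose that, for infinitely many $k\in\mathscr K$, there are at most $2C_0q^{kd-j}$ tangent points. Let $0<\delta<1$. Then, for some $k$, there is a form $Q$ over $F$ on $Y\times X\times\P^{d-1}$ which vanishes on $\Sigma$ but not on $Y\times W_k$, and satisfies
\[ \deg_\xi Q\ge1,\qquad \deg_xQ+\deg_\xi Q\le C_1(\delta+q^{-j/d})\,q^k .\]
The constant $C_1$ depends only on $(X,f,L)$.
\end{prop}

\begin{proof}
It suffices to construct $Q(x,\xi)$ over $\Omega$, vanishing on the fibre $\Sigma_y$ and not on $W_k$. Indeed, both vanishing conditions are linear and defined over $F(Y)$, and we may then multiply by a form on $Y$. Take a large $k$ as in the hypothesis.

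Call $x\in f^{-k}(y)$ \emph{good} if it is regular and not tangent. By Lemma~\ref{count}, the rest of the scheme $f^{-k}(y)$ has length at most $4C_0q^{kd-j}$. So it lies in the zero scheme of a form $Q_2(x)$, non-zero on $X$, of degree $O(q^{k-j/d})$.

Choose $b+1$ of the coordinates $\xi_i$ which are algebraically independent over $\bar F(X)$ on the cone over $W'_k$, and call them $\xi'$. Put $x'=(x_0,\dots,x_d)$. No non-zero bihomogeneous polynomial in $(x',\xi')$ vanishes on $W'_k$.

Let $x$ be good. The fibre of $\Sigma_y$ over $x$ is defined by an ideal $J_x\subset\Omega[\xi]$ generated by forms of degree at most $C$. By the choice of $\tau$, the zero cone of $J_x$ has dimension at most $b$. Its projection to the $\xi'$-space thus lies in a hypersurface of bounded degree. By the effective Nullstellensatz \cite{Ko}, $J_x$ contains a non-zero form $U_x(\xi')$ of degree at most $C_2$, where $C_2\ge1$ depends only on $C$ and $d$.

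Put
\[ t=\lceil\delta q^k\rceil,\qquad \kappa=\frac{\delta^d}{d\cdot d!\,C_2},\qquad \lambda=\lfloor\kappa t\rfloor .\]
We look for $Q_0(x',\xi')$, of bidegree $(t,t)$, such that $U_x^\lambda$ divides $Q_0(\pi(x),\xi')$ for every good $x$. The number of linear conditions is at most
\[ q^{kd}\lambda C_2\binom{t+b-1}{b-1}<\binom{t+d}{d}\binom{t+b}{b}, \]
the left side being zero if $b=0$. So a non-zero $Q_0$ exists.

We claim that some derivative $Q_1=\partial_{\xi'}^\alpha Q_0$, with $|\alpha|<\lambda$, does not vanish on $W_k$. Let $\mathfrak p\subset\Omega[x',\xi']$ be the bihomogeneous prime ideal of the polynomials vanishing on $W_k$, and suppose that all these derivatives lie in $\mathfrak p$. As $W_k$ dominates $X$, we have $\mathfrak p\cap\Omega[x']=0$. The Zariski--Nagata theorem over the field $\Omega(x')$ then shows that $Q_0$ lies in the symbolic power $\mathfrak p^{(\lambda)}$.

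In a polynomial ring in $\nu$ variables, one has $\mathfrak p^{(\nu i)}\subset\mathfrak p^i$ for all $i$ \cite{ELS}. Here $\nu=d+b+2$. So $\mathfrak p$ contains a non-zero form of degree at most $2t/\lfloor\lambda/\nu\rfloor$, and this bound stays bounded as $k\to\infty$. We may take the form bihomogeneous and defined over $F$. It vanishes on $W_k$ and not on $W'_k$, which contradicts (M) for large $k$. This proves the claim.

For each good $x$, the form $Q_1(\pi(x),\xi')$ is divisible by $U_x$, so it belongs to $J_x$. The product $Q=Q_1Q_2$ has the required properties.
\end{proof}

\section{Invariant fibrations}\label{s5}

\begin{prop}\label{fibred}
Suppose that, for all large $k\in\mathscr K$, there are more than $2C_0q^{kd-j}$ tangent points. Then the pair $(D,Y)$ is fibred.
\end{prop}

\begin{proof}
For large $k\in\mathscr K$, the web $V_k$ has rank at least $p\ge1$.

A web of rank $r$ with $\nu$ subspaces is described by a rational section $\omega$ of $\mathscr E=\Sym^\nu\Omega_X^{d-r}$, up to a scalar function: take the product of the decomposable forms having these subspaces as kernels. We call two sections \emph{parallel} if their exterior product in $\bigwedge^2\mathscr E$ is zero. For the webs $V_k$ there are finitely many possible pairs $(r,\nu)$, and $\omega$ can be taken in $\mathscr H=H^0(X_{\bar F},\mathscr E\otimes L^{a'})$, with $a'$ fixed.

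\medskip
\emph{A web whose pull-backs have bounded degree.} Let $\Gamma_l\subset\P(\mathscr H)$ be the set of those $\theta_0$ for which there are non-zero $\theta_1,\dots,\theta_l\in\mathscr H$ with $\theta_i$ parallel to $f^*\theta_{i-1}$. The $\Gamma_l$ are closed, being projections of projective varieties, and they decrease. So they are constant from some rank $l_0$ on, which we take independent of $(r,\nu)$.

Fix $l$, and let $k\in\mathscr K$ be large. For $i\le l$, the preimage of $W'_{k-i}$ under $\tilde f^i$ contains $W_k$ and has degree bounded in terms of $l$. By (M) it contains $W'_k$. Comparing dimensions, we see that $\tilde f^i$ maps $W'_k$ dominantly to $W'_{k-i}$. It follows that $V_{k-i}\subset f^*V_{k-i-1}$ for $i<l$.

The number of subspaces of $V_{k-i}$ is thus non-decreasing in $i$, and it is bounded. If $l$ is large enough, $l_0$ consecutive inclusions are therefore equalities. We now fix such a $k$. We have obtained a web $V=V_{k-i_0}$ such that $V_k\subset(f^{i_0})^*V$, and such that every $(f^i)^*V$ is described by an element $\theta_i$ of $\mathscr H$.

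\medskip
\emph{An arithmetic progression.} Say that a prime divisor $E$ is \emph{tangent} to the web described by $\theta$ if $\theta$, once divided by the largest possible power of a local equation of $E$, restricts to zero on $E$. For all but finitely many $E$, this means that $TE$ contains a subspace of the web. For fixed $E$, it is a constructible condition on $\theta\in\mathscr H$.

Since $\tilde D_{n-k+i_0}\subset W'_{k-i_0}$ for almost all $n$, infinitely many $D_i$ are tangent to $V$. We show that this holds along an arithmetic progression.

Choose a point $o$ fixed by an iterate $f^m$ which is \'etale at $o$, for instance a repelling periodic point \cite{Gu}. Choose $i_1$ such that no $D_i$ with $i\ge i_1$ lies in $R$, and such that $D_{i_1+mi}$ is tangent to $V$ for infinitely many $i$. This tangency is equivalent to that of $D_{i_1}$ with $(f^{mi})^*V$.

Trivialize $L$ near $o$, and put $\zeta_i=(f^{mi})^*\theta_0$. This is a germ at $o$, parallel to $\theta_{mi}$ and of the same order as $\theta_0$. If $\theta\in\mathscr H$ is not parallel to $\zeta_i$, then
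\[ \ord_o(\theta\wedge\zeta_i)\le\ord_o\theta_0+\ord_o(\theta\wedge\theta_{mi}). \]
The right side is bounded independently of $\theta$ and $i$, because $\mathscr H$ is finite-dimensional. So the parallelism of $\theta$ and $\zeta_i$ can be tested on jets of a fixed order at $o$.

By Chevalley's theorem, the tangency of $D_{i_1}$ with $(f^{mi})^*V$ is therefore a constructible condition on the jet of $\zeta_i$. These jets form the orbit of a vector under a linear map. By the Skolem--Mahler--Lech theorem, the infinite set of those $i$ which satisfy the condition contains an infinite arithmetic progression.

\medskip
\emph{The fibration.} Pass to a subprogression, whose difference we again call $m$. We may assume that the corresponding $\tilde D_i$ are Zariski dense in an irreducible variety $W$, which dominates $X$ and is mapped dominantly to itself by $\tilde f^m$. Each component of a general fibre $W_x$ consists of hyperplanes containing one of the subspaces of $V$.

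Let $\varpi\colon X'\to X$ be a projective model of the algebraic closure of $\bar F(X)$ in $\bar F(W)$. Its general points parametrize the components of the fibres $W_x$. The map $\tilde f^m$ induces a lift $f'$ of $f^m$ to $X'$, which is bijective on general fibres of $\varpi$. Let $\mathscr F_{x'}$ be the intersection of the hyperplanes in the component $x'$. Then $\mathscr F$ is an $f'$-invariant distribution on $X'$, of rank at least $p$.

The field of rational first integrals of $\mathscr F$ is stable under $f'$ and is algebraically closed in $\bar F(X')$. Changing the model $X'$, we get a morphism $\psi\colon X'\to T$ which corresponds to this field, and $f'$ descends to $T$. We have $\dim T\le d-p$.

All but finitely many $D_i$ of the progression lift to divisors $D'_i\subset X'$ tangent to $\mathscr F$. We now use the Darboux--Jouanolou theorem \cite{Jo}, in the form given in \cite{BLLM}: on a geometrically integral variety in characteristic zero, finitely many vector fields with infinitely many common invariant prime divisors have a non-constant common first integral. Applied to the generic fibre of $\psi$, it shows that only finitely many $D'_i$ dominate $T$. In particular $\dim T>0$, and the first condition in the definition of a fibred pair holds.

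\medskip
\emph{The preimages of $Y$.} At a general point $x$, some subspace of $V$ lies in some $\mathscr F_{x'}$ with $\varpi(x')=x$. By conjugacy, this is true of every subspace of $V$. By invariance, it is also true of every subspace of $(f^{mi})^*V$.

Let $Z\subset X$ be any hypersurface outside which $\varpi$ is \'etale and $\mathscr F$ is a subbundle of the tangent bundle. Take $k'=k-i_0+mi$ with $i$ large. The part of $f^{-k'}(y)$ lying above the tangent points of $f^{-k}(y)$ has length greater than $2C_0q^{k'd-j}$. By Lemma~\ref{count}, it contains a point $x\notin Z$ at which $f^{k'}$ is \'etale.

Near $x$, the web $(f^{k'-k})^*V_k$ is an \'etale family, is contained in $(f^{mi})^*V$, and has a subspace containing $T_xY_{k'}$. Hence $T_xY_{k'}\subset\mathscr F_{x'}\subset\ker d\psi$ for some $x'$ above $x$. Now $x$ is a generic point of a component of $Y_{k'}$. So the closure of $x'$ is contracted by $\psi$, and its image is a component of $Y_{k'}$ not contained in $Z$. As $Z$ can be taken arbitrarily large, the second condition holds.
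\end{proof}

\section{Proof of the logarithmic equidistribution theorem}\label{s6}

We keep the notation of Section~\ref{s4}, except that $y$ now denotes a variable point of $Y$. The first step is to show that proximity to a general point of $Y$ forces tangency.

\begin{lemm}\label{tangency}
For each adelic constant $(c_v)$ there is an adelic constant $(c'_v)$ with the following property. Let $n\ge1$ and $y\in Y(\C_v)$. Suppose that $\|\beta(y)\|\ge\exp(-c_v)$, and that no point of $Y\cap D_n$ is at distance less than $\exp(-c_vn)$ from $y$. Then, for all $z\in D(\C_v)$,
\[ \|ds\wedge(f^n)^*\omega_Y\|_\can(z)\le\exp(c'_vn)\,\dist(f^nz,y)^{1/2}. \]
\end{lemm}

\begin{proof}
Let $\Psi$ be an analytic map without zeros from the open unit polydisc of $\C_v^d$ to the closed unit polydisc of $\C_v^m$, with $m\le d$. Then every maximal minor $J$ of $d\Psi(0)$ satisfies
\begin{equation}\label{newton}
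|J|\le\exp(c_v)\,\|\Psi(0)\|^{1/2}.
\end{equation}
This is the lemma of Hensel and Newton. Otherwise, after restriction to the $m$ relevant coordinates, the map $t\mapsto t-d\Psi(0)^{-1}\Psi(t)$ would be a contraction of a small ball, and its fixed point would be a zero of $\Psi$.

The left side of the inequality to be proved is at most $\exp(c_vn)$. So we may assume that $\dist(f^nz,y)<\exp(-c''_vn)$, for a suitable adelic constant. The variety $X$ is smooth, and $f$ is Lipschitz with constant $\exp(c_v)$. Hence $z$ is the centre of an open coordinate polydisc, of radius at least $\exp(-c'''_vn)$, which $f^n$ maps into the ball around $y$ given by the hypothesis. We may assume that $\|\beta\|$ is bounded below by an adelic constant on its image. At almost all places, this polydisc is the residue class of $z$.

On this polydisc consider
\[ \Psi=(s,\,G_1\circ f^n,\dots,G_{d-p}\circ f^n). \]
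It has $d-p+1\le d$ components, and it is bounded by $\exp(c_v)$. It has no zero, since $f^n$ would send a zero to a point of $Y\cap D_n$ close to $y$. Finally $\|\Psi(z)\|\le\exp(c_v)\dist(f^nz,y)$. After rescaling, \eqref{newton} bounds $ds\wedge(f^n)^*(dG_1\wedge\dots\wedge dG_{d-p})$ at $z$. The remaining factor $(f^n)^*(\beta^e\eta)$ has norm at most $\exp(c_vn)$.
\end{proof}

\begin{prop}\label{key}
Assume that $p\ge1$, that $D$ is not preperiodic, that $Y\not\subset\Pi_j$, and that $(D,Y)$ is not fibred. Then
\[ \lim_{\mathscr U}\sum_v\eps_{n,v}\le C_3\,q^{-j/d}\,h(D), \]
where $C_3$ does not depend on $Y$, $j$ or $\mathscr U$.
\end{prop}

\begin{proof}
By Proposition~\ref{fibred}, the hypothesis of Proposition~\ref{aux} holds. Fix $\delta$, and the resulting $k$ and $Q$. The adelic constants below may depend on them. Put
\[ \sigma_y(z)=Q\big(y,\Phi^{n-k}(z),\xi_{n-k}(z)\big). \]
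Its degree $a_n$ in $z$ satisfies
\begin{equation}\label{an}
a_n\le\tfrac12C_3(\delta+q^{-j/d})\,q^n,\qquad C_3=4aC_1 .
\end{equation}
By the definition of $W_k$, for almost all $n$ the form $\sigma$ is non-zero on $Y\times D$, and $\tilde D_{n-k}\subset W'_k$. We only consider such $n$.

As $Q$ vanishes on $\Sigma$, the functoriality of local heights \cite{Si1} gives, for $y\in Y(\C_v)$ and $(x,\xi)\in W'_k(\C_v)$,
\[ \|Q(y,x,\xi)\|\le\exp(c_v)\max\big(\dist(f^kx,y),\,\|\ell(x,\xi)\|\big). \]
Combine this with \eqref{xibound} and \eqref{ell}, recalling that $\deg_\xi Q\ge1$. Whenever $y$ satisfies the hypotheses of Lemma~\ref{tangency}, we obtain
\begin{equation}\label{small}
\|\sigma_y(z)\|_\can\le\exp(c_vn)\,\dist(f^nz,y)^{1/2}\qquad\text{for all }z\in D(\C_v).
\end{equation}

\medskip
\emph{A resultant.} If $S$ is a skew-symmetric matrix, the linear form $Sy$ vanishes at $y$. For normalized $y$, every linear form $u$ vanishing at $y$ arises in this way, with $\|S\|\le\|u\|$. For a tuple $S=(S_1,\dots,S_{d-1})$ of such matrices, put $u_i=S_iy$ and
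\begin{align*}
\mathscr R(y,S)&=\Res_D(\sigma_y,\,u_1\circ\Phi^n,\dots,u_{d-1}\circ\Phi^n),\\
\mathscr C'(y,S,u_0)&=\mathscr C_n(u_0,u_1,\dots,u_{d-1}).
\end{align*}
These are forms over $F$, of degree $O(q^{n(d-1)})$, on the product $\Theta$ of $Y$ with two projective spaces.

The form $\mathscr R$ is not zero. Indeed, take $y\notin D_n$ with $\sigma_y|_D\ne0$. The set $f^n(D\cap\dv\sigma_y)$ has dimension at most $d-2$ and does not contain $y$, so $d-1$ general hyperplanes through $y$ miss it.

We also have
\begin{equation}\label{Cprime}
\log\|\mathscr C'\|_\Theta\ge\log\|\mathscr C_n\|-c_v\rho_n .
\end{equation}
Indeed, $\mathscr C_n$ is invariant under $\mathrm{SL}_d$. Given $d$ linear forms, we can make $d-1$ of them vanish at $y$ by subtracting multiples of the one which is largest at $y$.

\medskip
\emph{Choice of a point.} Fix $v$. Let $(y,S,u_0)\in\Theta(\C_v)$ be a point at which the product
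\[ \mathscr R\cdot\mathscr C'\cdot P_n(y)\cdot\beta(y)^{\lceil\rho_n\rceil} \]
has maximal norm. By \eqref{gelfond}, each of the four factors has there a norm at least $\exp(-c_v\rho_n)$ times its supremum. In particular $\|\beta(y)\|\ge\exp(-c_v)$, so $Y$ has a chart of radius $\exp(-c_v)$ centred at $y$.

Keep $S$ and $u_0$ fixed. The product becomes a form on $Y$, of degree $O(\rho_n)$, whose norm is maximal at $y$. If $v$ is ultrametric, it has no zero in the open chart, by the maximum principle. If $v$ is archimedean, its affine expression is at most twice its value at $y$ on a ball of radius $\gg1/\rho_n$. By Schwarz's lemma it has no zero on a ball of comparable radius. Since $P_n$ vanishes on $D_n$, the point $y$ satisfies the hypotheses of Lemma~\ref{tangency} in both cases.

\medskip
\emph{The local estimate.} As $\mathscr C'$ does not vanish at our point, the forms $u_1\circ\Phi^n,\dots,u_{d-1}\circ\Phi^n$ cut out on $D$ a zero-cycle $\sum z$, of degree $\deg A_n$. Apply \eqref{gelfond} to the linear forms $S_0\mapsto(S_0y)(f^nz)$. It gives a linear form $u$, of norm at most $1$ and vanishing at $y$, such that
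\[ \sum_z\log\dist(f^nz,y)\le\sum_z\log\|u(f^nz)\|+c_v\rho_n .\]
By Poisson's formula,
\[ \sum_z\log\|u(f^nz)\|\le\log\frac{|\mathscr C_n(u,u_1,\dots,u_{d-1})|_v}{|\mathscr C_n(u_0,u_1,\dots,u_{d-1})|_v}+c_v\rho_n .\]
Lemma~\ref{distance} bounds the numerator from above. The choice of the point and \eqref{Cprime} bound the denominator from below. Hence $\sum_z\log\dist(f^nz,y)\le-q^{nd}\eps_{n,v}+c_v\rho_n$. Since $n\deg A_n=O(\rho_n)$, inequality \eqref{small} yields
\begin{equation}\label{sumsigma}
\sum_z\log\|\sigma_y(z)\|_\can\le-\tfrac12q^{nd}\eps_{n,v}+c_v\rho_n .
\end{equation}

Next choose, again by \eqref{gelfond}, a linear form $u'$ of norm $1$ with $\sum_z\log\|u'(f^nz)\|_\can\ge-c_v\rho_n$. Compare the values of \eqref{poisson}, for canonical norms, at $\sigma_y$ and at $u'\circ\Phi^n$. This gives
\[ \log|\mathscr R(y,S)|_v\le\sum_z\log\|\sigma_y(z)\|_\can+\frac{a_n}{q^n}\log\|\mathscr C_n\|+c_v\rho_n .\]
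By \eqref{sumsigma} and the choice of the point, we conclude that
\[ \log\|\mathscr R\|_\Theta\le-\tfrac12q^{nd}\eps_{n,v}+\frac{a_n}{q^n}\log\|\mathscr C_n\|+c_v\rho_n .\]

\medskip
\emph{Summation over the places.} By \eqref{liouville}, the left sides add up to at least $-O(\rho_n)$. By \eqref{chowheight}, $\sum_v\log\|\mathscr C_n\|=q^{nd}h(D)+O(\rho_n)$. Using \eqref{an}, we obtain for almost all $n$
\[ \sum_v\eps_{n,v}\le C_3(\delta+q^{-j/d})\,h(D)+O(q^{-n/2}). \]
Take the limit along $\mathscr U$, then let $\delta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $\limsup_n\sum_v\eps_{n,v}\le0$. If $D$ is preperiodic, then $h(D)=0$ and this follows from \eqref{global}.

Otherwise, fix $j$. By genericity, there is an $i$ such that the components of $Y_i$ contained in $\Pi_j$ carry a proportion at most $q^{-j}$ of $\deg Y_i$. Enlarge $F$ so that all components $Z$ of $Y_i$ are geometrically integral. The defect $\eps_{n,v}$ is the average of the $\eps_v((f^{n-i})^*Z,D)$, weighted by these proportions, and no pair $(D,Z)$ is fibred. Apply Proposition~\ref{key} to the $Z\not\subset\Pi_j$, and \eqref{global} to the others. As the ultrafilter is arbitrary,
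\[ \limsup_n\sum_v\eps_{n,v}\le\big(C_3q^{-j/d}+q^{-j}\big)h(D). \]
It remains to let $j$ tend to infinity.

Together with the lower bound in \eqref{local}, this gives $\sum_v|\eps_{n,v}|\to0$. Assertion a) follows from Lemma~\ref{fatou}, and the limit of the heights from \eqref{global}. Finally, an adelic Green function for $D$ differs from the canonical one by continuous functions, which are constant at almost all places. So the first limit in b) follows from the weak convergence of the measures.
\end{proof}

\section{Logarithmic equidistribution of hypersurfaces}\label{s7}

We now prove Theorem~\ref{hyp}. Suppose first that $Y$ is a hypersurface. If $d=1$, the $D_i$ are points. If $d\ge2$ and $(D,Y)$ is not fibred, Theorem~\ref{main} applies. If it is fibred, the base $T$ is a curve. The $D_i$ are then images of components of fibres along an arithmetic progression. Since $\deg D_{i+1}\le q^{d-1}\deg D_i$, all their degrees are bounded.

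It is therefore enough to treat the case where $\deg D_i\le B$ for all $i$, with $p\ge0$ arbitrary. The argument follows \cite{Si2,ST}, with Chow forms in place of points and the Subspace Theorem in place of Roth's theorem. Fix a place $v$, an ultrafilter $\mathscr U$ and $\delta>0$. By \eqref{local} and Lemma~\ref{fatou}, it suffices to prove that $\lim_{\mathscr U}\eps_{n,v}\le O(\delta)$.

\medskip
\emph{Reduction to a point.} Choose $j$ with $q^{-j}\le\delta$. Then choose $i$ such that a proportion at most $\delta$ of $Y_i$ lies in $\Pi_j$.

The points of $Y(\bar F)$ which lie on $D_n$ for almost all $n$ are not Zariski dense in $Y$. Indeed, any finite set of them lies on a form of degree $B$ which is non-zero on $Y$, and such forms lie in a finite-dimensional space. So we can choose $y\in Y(\bar F)\subset Y(\C_v)$ with three properties: it lies outside $D_n$ for almost all $n$; it lies outside the divisors $B_1,\dots,B_l$ of Section~\ref{s3}; and a proportion at most $\delta$ of the cycle $(f^i)^*y$ lies in $\Pi_j$.

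Apply \eqref{local} to $Y$ and to $y$. For each fixed $k\ge i$, writing $(f^k)^*y=\sum m_x\,x$, we get
\begin{equation}\label{average}
\eps_{n,v}\le\eps_v((f^n)^*y,D)+o(1)=q^{-kd}\sum_xm_x\,\eps_v((f^{n-k})^*x,D)+o(1).
\end{equation}

\medskip
\emph{The contribution of one preimage.} Put $m=n-k$. We may assume that $\deg D_m$ is constant for almost all $n$. The Chow form of $D_m$ is then a point $t_m\in\P^M(F)$, where $M$ is bounded in terms of $B$. Write $A_m=e_mD_m$. By \eqref{chowheight}, $e_mh(t_m)=q^{md}h(D)+O(\rho_m)$.

Let $x\in f^{-k}(y)$, and let $u$ be a tuple of $d$ hyperplanes through $x$, defined over $\bar F$. Evaluation at $u$ is a linear form $\ell_u$ on $\P^M$. Lemma~\ref{distance}, applied to the point $x$, gives
\begin{equation}\label{point}
q^{md}\,\eps_v((f^m)^*x,D)\le-e_m\log\|\ell_u(t_m)\|+O(\rho_m).
\end{equation}
The $\ell_u$ span a finite-dimensional space, and $x\notin D_m$ for almost all $n$. So we can choose $u$ with $\ell_u(t_m)\ne0$ for almost all $n$.

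The Subspace Theorem \cite[Theorem 7.2.2]{BG}, with an induction on the exceptional subspaces, gives
\[ -n_v\log\|\ell_u(t)\|\le(M+2)h(t)+O(1) \]
for all $t\in\P^M(F)$ with $\ell_u(t)\ne0$. Hence
\[ \lim_{\mathscr U}\eps_v((f^{n-k})^*x,D)\le(M+2)\,h(D)/n_v , \]
a bound which does not depend on $x$ or $k$.

The space $\P^M(F_v)$ is compact. So $t_{n-k}$ converges along $\mathscr U$ to the Chow form of a divisor $Z_k$ of $X_{F_v}$, of degree at most $B$. If $x\notin Z_k$, we may choose $u$ such that $\ell_u$ does not vanish at this limit. Then \eqref{point} gives $\lim_{\mathscr U}\eps_v((f^{n-k})^*x,D)\le0$.

\medskip
\emph{Conclusion.} It remains to bound the proportion of $(f^k)^*y$ which lies on $Z_k$. The points $x$ with $f^{k-i}(x)\in\Pi_j$ account for at most $\delta$. Among the others, those at which $f^{k-i}$ is not \'etale account for at most $C_0\delta$, by Lemma~\ref{count}~b). The remaining points have multiplicity at most $q^{id}$, and at most $Bq^{k(d-1)}$ of them lie on $Z_k$. By \eqref{average},
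\[ \lim_{\mathscr U}\eps_{n,v}\le\big((1+C_0)\delta+Bq^{id-k}\big)\,(M+2)\,h(D)/n_v .\]
Letting $k$ tend to infinity completes the proof of Theorem~\ref{hyp}.\qed

\end{document}
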